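\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Supp{\operatorname{Supp}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\cd{\operatorname{cd}}
\newcommand\height{\operatorname{height}}
\newcommand\id{\operatorname{id}}
\newcommand\fm{\mathfrak m}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}

\begin{document}

\title[Endomorphisms by dimension shifting]{On endomorphism rings of local cohomology modules and dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

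\begin{abstract}
Let $I$ be an ideal of height $c$ in a complete Gorenstein local ring $R$ of dimension $n \geq c+2$, and assume that $I$ is a cohomological complete intersection away from the maximal ideal. By a theorem of Schenzel, $R \to \End_R(H^c_I(R))$ is bijective exactly when $H^{n-1}_I(R) = H^n_I(R) = 0$. We give a short proof that needs no spectral sequence, no hypercohomology and no local duality. Long exact sequences of $\Ext$ identify this homomorphism with the Matlis dual of a map whose kernel and cokernel are $H^{n-1}_I(R)$ and $H^n_I(R)$ by definition.
\end{abstract}

\maketitle

\section{Main Results}

Let $(R,\fm)$ be a complete Gorenstein local ring of dimension $n$, and let $I$ be a proper ideal of height $c$. The first non-zero local cohomology module of $R$ with support in $I$ is $H^c_I(R)$, and multiplication by scalars defines a homomorphism
\[
\mu : R \to \End_R(H^c_I(R)).
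\]
Write $\cd I$ for the largest $i$ with $H^i_I(R) \neq 0$. Hellus and St\"uckrad (cf.\ \cite{HSt}) proved that $\mu$ is bijective when $\cd I = c$. Schenzel (cf.\ \cite[Theorem 1.1]{S1}) settled the case where $I$ is only \emph{locally a cohomological complete intersection}, meaning that $\cd IR_\fp = c$ for every non-maximal prime $\fp \supseteq I$. The purpose of this note is a simpler proof of his result.

\begin{theorem}[Schenzel] \label{main}
If $I$ is locally a cohomological complete intersection, then these two statements are equivalent:
\begin{itemize}
\item[(i)] $\mu$ is an isomorphism.
\item[(ii)] $H^i_I(R) = 0$ for each $i \in \{n-1,n\}$ with $i \neq c$.
\end{itemize}
\end{theorem}

For $\dim R/I = n-c \geq 2$ the proviso $i \neq c$ is automatic, and this is the statement of \cite{S1}. The proviso does not appear there, but for $\dim R/I \leq 1$ the equivalence is false without it (cf.\ Example \ref{small}).

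Under the hypothesis of Theorem \ref{main} the modules $H^i_I(R)$, $i > c$, have support in $\{\fm\}$. We use only the following consequence:
\begin{equation} \tag{$*$} \label{star}
H^i_I(R)_\fp = 0 \quad \text{for all } i > c \text{ and all primes } \fp \neq \fm \text{ with } \height \fp \leq i+1.
\end{equation}
Thus Theorem \ref{main} is contained in the next result, where $D$ stands for the Matlis dual.

\begin{theorem} \label{sequence}
Assume that $I$ satisfies \eqref{star}.
\begin{itemize}
\item[(a)] The statements {\rm (i)} and {\rm (ii)} of Theorem \ref{main} are equivalent.
\item[(b)] If $\dim R/I \geq 2$, there is an exact sequence
\[
0 \to D(H^n_I(R)) \to R \xrightarrow{\ \mu\ } \End_R(H^c_I(R)) \to D(H^{n-1}_I(R)) \to 0.
\]
\end{itemize}
\end{theorem}

The proof in \cite{S1} passes to $H^{n-c}_\fm(H^c_I(R))$ by local duality for modules that need not be finitely generated. It analyses this module with the truncation complex of \cite{HS}, a hypercohomology spectral sequence, and an induction over the localizations of $R$. The later extensions of the case $\cd I = c$ to modules (cf.\ \cite{M}, \cite{MZ}) also rest on the truncation complex. None of these tools occurs below. We read (ii) as the bijectivity of a single map, induced by the last differential of the complex that defines local cohomology. Then we carry the identity of $H^c_I(R)$ to this map by dimension shifting. This works because all terms of that complex but the last are killed by every $\Ext^j_R(-,R)$.

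Our contribution is this route, whose ingredients are known. Shifting along a complex that is not exact is a familiar device (cf.\ for instance \cite[Section 4]{KPU}). In Lemma \ref{lemma}, parts (a) and (b) are folklore and part (c) is \cite[Lemma 2.2 (d)]{S1}; all three are proved here. A predual of the sequence in Theorem \ref{sequence} can be extracted from \cite[Section 2]{S1}, and Blickle (cf.\ \cite{Bl}) uses a related spectral sequence argument over regular rings. The analogous sequence for $\dim R/I = 1$ appears in the proof of \cite[Lemma 4.3]{S2}.

\section{On the injective resolution}

Let $(E^\bullet,\partial)$ be the minimal injective resolution of $R$. Put $E = E_R(R/\fm)$ and $D = \Hom_R(-,E)$. We take three textbook facts for granted (cf.\ \cite{Ba}, \cite{Ma}).
\begin{itemize}
\item As $R$ is Gorenstein, $E^i = \bigoplus_{\height \fp = i} E_R(R/\fp)$. In particular $E^n = E$ and $E^{n+1} = 0$.
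\item Each element of $E_R(R/\fp)$ is killed by a power of $\fp$, and each $x \in R \setminus \fp$ acts bijectively on $E_R(R/\fp)$.
\item The functor $D$ is exact, and $D(M) = 0$ only for $M = 0$. As $R$ is complete, $R \simeq D(E)$ by $r \mapsto r \id_E$.
\end{itemize}
We always compute $\Ext^j_R(M,R)$ as $H^j(\Hom_R(M,E^\bullet))$. So a map $f : M \to E^j$ with $\partial f = 0$ has a class $[f] \in \Ext^j_R(M,R)$.

The complex $G^\bullet = \Gamma_I(E^\bullet)$ has cohomology $H^i_I(R)$. Its term $G^i$ is the sum of the $E_R(R/\fp)$ with $\fp \supseteq I$ and $\height \fp = i$. Hence $G^n = E$ and $G^{c-1} = 0$, and $H := H^c_I(R)$ is the kernel of $\partial$ on $G^c$.

\begin{definition} \label{def}
Put $B^c = H$ and $B^i = \partial(G^{i-1})$ for $i > c$. For $c \leq i < n$ put $Q^i = G^i/B^i$, and let
\[
b_i : B^i \to E^i \qquad \text{and} \qquad q_i : Q^i \to E^{i+1}
\]
be the inclusion and the map induced by $\partial$. Both are killed by $\partial$. The image of $q_i$ is $B^{i+1}$. Its kernel, denoted by $K^i$, is $H^i_I(R)$ for $i > c$ and zero for $i = c$.
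\end{definition}

\begin{lemma} \label{lemma}
The functors $\Ext^j_R(-,R)$ have these properties:
\begin{itemize}
\item[(a)] If $\Supp M$ contains no prime of height $j$, then $\Hom_R(M,E^j) = 0$, and so $\Ext^j_R(M,R) = 0$.
\item[(b)] $\Ext^j_R(G^i,R) = 0$ for all $i < n$ and all $j$.
\item[(c)] $\End_R(H) \simeq \Ext^c_R(B^c,R)$, with $\id_H$ corresponding to $[b_c]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): The image of a non-zero map $M \to E^j$ has an associated prime. That prime has height $j$ and lies in $\Supp M$.

(b): It suffices to treat a summand $M = E_R(R/\fp)$ with $\fp \neq \fm$. Choose $x \in \fm \setminus \fp$. It acts bijectively on $M$, hence on $T = \Tor_j^R(M,E)$. But $T$ is a subquotient of a direct sum of copies of $E$, so each of its elements is killed by a power of $x$. Thus $T = 0$, and adjunction gives $\Ext^j_R(M,R) \simeq \Ext^j_R(M,D(E)) \simeq D(T) = 0$.

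(c): As $H$ is $I$-torsion, $\Hom_R(H,E^\bullet) = \Hom_R(H,G^\bullet)$. This complex is zero in degree $c-1$, and its cocycles of degree $c$ are the maps $H \to G^c$ with image in $H$.
\end{proof}

\section{Dimension Shifting}

The whole proof lies in the following description of the endomorphism ring.

\begin{theorem} \label{shift}
Assume \eqref{star} and $c < n$. Then there is an $R$-linear isomorphism $\End_R(H) \simeq D(Q^{n-1})$ that sends $\id_H$ to $q_{n-1}$.
\end{theorem}

\begin{proof}
For $c \leq i \leq n-1$ consider $0 \to B^i \to G^i \to Q^i \to 0$. By Lemma \ref{lemma} (b) the connecting homomorphism is an isomorphism
\begin{equation} \label{one}
\Ext^i_R(B^i,R) \simeq \Ext^{i+1}_R(Q^i,R), \qquad [b_i] \mapsto [q_i].
\end{equation}
Indeed, the image of $[b_i]$ is found by extending $b_i$ to the inclusion $G^i \to E^i$, composing with $\partial$, and factoring through $Q^i$.

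For $c \leq i \leq n-2$ consider $0 \to K^i \to Q^i \to B^{i+1} \to 0$. By \eqref{star} the support of $K^i$ contains no prime of height $i$ or $i+1$. So $\Ext^i_R(K^i,R) = \Ext^{i+1}_R(K^i,R) = 0$ by Lemma \ref{lemma} (a), and composition with $Q^i \to B^{i+1}$ is an isomorphism
\begin{equation} \label{two}
\Ext^{i+1}_R(B^{i+1},R) \simeq \Ext^{i+1}_R(Q^i,R), \qquad [b_{i+1}] \mapsto [q_i].
\end{equation}

Start from Lemma \ref{lemma} (c) and apply \eqref{one} and the inverse of \eqref{two} alternately. This gives
\[
\End_R(H) \simeq \Ext^c_R(B^c,R) \simeq \dots \simeq \Ext^{n-1}_R(B^{n-1},R) \simeq \Ext^n_R(Q^{n-1},R),
\]
with $\id_H \mapsto [q_{n-1}]$. Finally, $Q^{n-1}$ has support in $\{\fm\}$, since this holds for $K^{n-1}$ by \eqref{star} and for $B^n \subseteq E$. Hence $\Hom_R(Q^{n-1},E^{n-1}) = 0$, and the last module above equals $\Hom_R(Q^{n-1},E) = D(Q^{n-1})$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{sequence}]
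If $c = n$, then $H = E$ and both (i) and (ii) hold. Let $c < n$. By Definition \ref{def} the sequence
\begin{equation} \label{four}
0 \to K^{n-1} \to Q^{n-1} \xrightarrow{\ q_{n-1}\ } E \to H^n_I(R) \to 0
\end{equation}
is exact, and (ii) says that $q_{n-1}$ is bijective. Theorem \ref{shift} identifies $\mu$ with the map $r \mapsto r q_{n-1}$, which is
\[
D(q_{n-1}) : R \simeq D(E) \to D(Q^{n-1}).
\]
Since $D$ is exact and kills no non-zero module, $\mu$ is bijective if and only if $q_{n-1}$ is. This proves the equivalence. For $c \leq n-2$ we have $K^{n-1} = H^{n-1}_I(R)$, and the dual of \eqref{four} is the sequence of Theorem \ref{sequence} (b).
\end{proof}

In \cite{S1} Theorem \ref{main} is obtained from a version with a weaker local hypothesis (cf.\ \cite[Corollary 3.2]{S1}). That version follows as well.

\begin{corollary} \label{local}
Let $(A,\mathfrak n)$ be an $n$-dimensional Gorenstein local ring, not necessarily complete, and $J$ a proper ideal of height $c$. For $\fp \in V(J)$ let $\mu_\fp$ be the map $\mu$ formed for the ideal $J\widehat{A_\fp}$ in degree $c$. Assume that $\mu_\fp$ is bijective for all $\fp \neq \mathfrak n$. Then these statements are equivalent:
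\begin{itemize}
\item[(i)] $\mu_{\mathfrak n}$ is bijective.
\item[(ii)] $H^i_J(A) = 0$ for each $i \in \{n-1,n\}$ with $i \neq c$.
\end{itemize}
\end{corollary}

\begin{proof}
Call a prime $\fp$ \emph{good} if $H^i_J(A)_\fp = 0$ for all $i > c$ with $\height \fp \leq i+1$. Primes outside $V(J)$ are good, and (ii) says that $\mathfrak n$ is good.

Let $\fp \in V(J)$ be such that all primes $\fq \subsetneq \fp$ are good, and put $S = \widehat{A_\fp}$. Then $\height JS = c$. This is clear for $\fp = \mathfrak n$. Otherwise $\height JS \geq c$, and equality holds because the bijectivity of $\mu_\fp$ forces $H^c_{JS}(S) \neq 0$. A non-maximal prime $\mathfrak Q$ of $S$ contracts to some $\fq \subsetneq \fp$, and flatness gives $\height \fq \leq \height \mathfrak Q$ and $H^i_{JS}(S)_{\mathfrak Q} \simeq H^i_J(A)_\fq \otimes_{A_\fq} S_{\mathfrak Q}$. So $JS$ satisfies \eqref{star}. By Theorem \ref{sequence} (a) and the faithful flatness of $A_\fp \to S$, the prime $\fp$ is good if and only if $\mu_\fp$ is bijective.

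Induction on the height now shows that all non-maximal primes are good. The case $\fp = \mathfrak n$ is then the assertion.
\end{proof}

\section{Problems and Examples}

Let $k$ be a field. We begin with the reason for the proviso in Theorem \ref{main}.

\begin{example} \label{small}
Take $I = (x,y)$ in $R = k[[x,y]]$ or in $R = k[[x,y,z]]$. Then $\cd I = c = 2$, so $\mu$ is bijective. Yet $H^2_I(R) \neq 0$, and $2$ equals $n$ in the first case and $n-1$ in the second.
\end{example}

Next, the bound $i+1$ in \eqref{star} cannot be lowered to $i$.

\begin{example} \label{sharp}
Take $R = k[[x,y,u,v,w]]$, $I = (x,y) \cap (u,v)$ and $\fp = (x,y,u,v)$. The Mayer--Vietoris sequence gives
\[
H^2_I(R) \simeq H^2_{(x,y)}(R) \oplus H^2_{(u,v)}(R), \qquad H^3_I(R) \simeq H^4_\fp(R),
\]
and $H^4_I(R) = H^5_I(R) = 0$. So \eqref{star} fails only for $i = 3$ and the prime $\fp$, whose height is $i+1$. Statement (ii) of Theorem \ref{main} holds. Statement (i) fails, because $\End_R(H^2_I(R))$ has a non-trivial idempotent.
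\end{example}

The paper \cite{S1} closes by asking when $\End_R(H^c_I(R))$ is a finitely generated $R$-module. If \eqref{star} holds and $\dim R/I \geq 2$, then Theorem \ref{sequence} (b) and Matlis duality show that this happens exactly when $H^{n-1}_I(R)$ is Artinian. Without \eqref{star}, the modules $\Ext^i_R(H^i_I(R),R)$ and $\Ext^{i+1}_R(H^i_I(R),R)$, $i > c$, enter the proof of Theorem \ref{shift}. It would be interesting to know whether they lead to a usable criterion for arbitrary ideals.

\end{document}
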